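\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The frequency and height of zeros of Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11M41; Secondary 11M26, 11N64}
\keywords{Partial sums of the zeta function, Tur\'an's criterion, zero density, $k$-bounded functions}

\begin{abstract}
Montgomery showed that the partial sums $\zeta_N(s)$ of the zeta function have zeros to the right of the line $\Re s=1$. We prove that the frequency of these zeros is
\[
\exp\left(-N^{(\frac{\pi}{4-\pi}+o(1))\log\log\log N/\log\log N}\right).
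\]
This is one case of matching upper and lower zero-density estimates for a class of $k$-bounded multiplicative functions. They hold uniformly from any fixed line to the right of $1/2$ almost up to Montgomery's abscissa. On the Riemann hypothesis we find the height of the first such zero of $\zeta_N$, up to a factor $2$ in its double logarithm. We also obtain a criterion of Tur\'an's type that is equivalent to the conjectured growth exponent of $\log\zeta(\sigma+it)$.
\end{abstract}

\maketitle

\section{Introduction}

To an arithmetical function $f$ and a positive integer $N$ we attach
\[
F(s)=\sum_{n=1}^\infty\frac{f(n)}{n^s},\qquad F_N(s)=\sum_{n\le N}\frac{f(n)}{n^s}.
\]
For $f\equiv1$ these are $\zeta(s)$ and $\zeta_N(s)$. We write $\beta+i\gamma$ for a zero of $F_N$, and put
\[
L=\log N,\qquad L_2=\log\log N,\qquad L_3=\log\log\log N.
\]

Tur\'an \cite{T48} observed that the Riemann hypothesis would follow if $\zeta_N$ had no zeros in $\Re s>1$ for all large $N$. His converse reached only a finite height. On the Riemann hypothesis, he showed that $\zeta_N$ has no zero with
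\begin{equation}\label{turan}
\beta\ge1,\qquad c_1\le\gamma\le\exp\exp\big(c_2\sqrt{LL_2}\big);
\end{equation}
see \cite{T48,T59} and the account in \cite{RV21}. Some limit on the height is unavoidable, since Montgomery \cite{M83} found zeros with $\beta>1+\vartheta L_2/L$ for every $\vartheta<4/\pi-1$ and all large $N$. Montgomery and Vaughan \cite{MV} proved that $4/\pi-1$ is the right constant.

Roy and Vatwani carried this theory over to the class $\mathcal C_k$ of multiplicative functions $f$ for which
\[
\log F(s)=\sum_{n\ge2}\frac{\Lambda_f(n)}{n^s\log n},\qquad|\Lambda_f(n)|\le k\Lambda(n).
\]
Such functions satisfy $|f(n)|\le d_k(n)$, and we may take $k\ge1$. They proved in \cite{RV19} that, for large $N$,
\begin{equation}\label{rv}
F_N(s)\ne0\quad\text{when}\quad\Re s\ge1+(4k/\pi-1)L_2/L,
\end{equation}
and in \cite{RV21} that this constant is optimal for the class.

These theorems tell us how far to the right the zeros go. They do not tell us how many there are, or where they first appear. The zeros in \cite{M83,RV21} come from Bohr's equivalence theorem, which gives no height. Gonek and Ledoan \cite{GL} showed that, for $N\ll T$ and fixed $\sigma>1/2$, the polynomial $\zeta_N$ has $O(TN^{1-2\sigma}\log^6T)$ zeros with $\beta\ge\sigma$ and $0<\gamma\le T$. Number field analogues appear in \cite{RV19}, and Dubon \cite{D} has proved that the mean density of the zeros concentrates on the critical line. We know of no earlier lower bound with an explicit dependence on $N$.

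We take up both questions. We consider those $f\in\mathcal C_k$ for which
\begin{equation}\label{pnt}
\sum_{p\le x}|f(p)|\log p=mx+O\big(x\exp(-(\log x)^b)\big)
\end{equation}
with constants $m>\pi/4$ and $0<b<1$. This holds with $m=1$ for $\zeta$, for Dirichlet $L$-functions and for Dedekind zeta functions, and with $m=k$ for $f=d_k$. Put $\kappa=4m/\pi-1$. The relevant parameter is the distance from $\sigma$ to Montgomery's abscissa $1+\kappa L_2/L$, so we set
\[
\Delta=1+\kappa\frac{L_2}{L}-\sigma,\qquad V=\Delta L,\qquad Y(A)=(AV)^{1/\Delta}.
\]
Let $Z(\sigma,I)$ count, with multiplicity, the zeros of $F_N$ with $\beta\ge\sigma$ and $\gamma\in I$.

\begin{theorem}\label{main}
Let $f\in\mathcal C_k$ satisfy \eqref{pnt}, and let $1/2<\sigma_0<1$. There are positive constants $c,C,N_0$, depending only on $f$ and $\sigma_0$, with the following property. If $N>N_0$, $\sigma\ge\sigma_0$ and $V\ge L_3^2$, then every interval $I$ of length $|I|\ge\exp Y(C)$ satisfies
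\[
\exp\Big(-\frac{Y(C)}{\log Y(C)}\Big)\le\frac{Z(\sigma,I)}{|I|}\le\exp\Big(-\frac{Y(c)}{\log Y(c)}\Big).
\]
\end{theorem}

The theorem is unconditional, and the position of $I$ is arbitrary. Two cases show what it contains.

\begin{enumerate}
\item \textbf{Fixed $\sigma$ with $1/2<\sigma<1$.} Here
\[
\log\frac{|I|}{Z(\sigma,I)}\asymp\frac{(\log N)^{1/(1-\sigma)}}{\log\log N}.
\]
The zeros are therefore rarer than any negative power of $N$, and we have the true order of the exponent.

\item \textbf{The case $\sigma=1+\vartheta L_2/L$, with $\vartheta<\kappa$ fixed.} Here
\[
\log\log\frac{|I|}{Z(\sigma,I)}=\frac{L\,(L_3+O(1))}{(\kappa-\vartheta)L_2}.
\]
Taking $f\equiv1$ and $\vartheta=0$ gives the frequency stated in the abstract. It also follows that the supremum of the gaps between consecutive ordinates of zeros of $\zeta_N$ in $\Re s\ge1$ is $\exp\exp((1+o(1))\Omega_N)$, where
\[
\Omega_N=\frac{\pi}{4-\pi}\cdot\frac{\log N\,\log\log\log N}{\log\log N}.
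\]
For a Dedekind zeta function the same formulae hold, whatever the degree of the field.
\end{enumerate}

Theorem \ref{main} bounds the height of the first zero from above. A bound from below needs information about $F$ in the critical strip.

\begin{theorem}\label{free}
Let $f$, $\sigma_0$ and $\sigma$ be as in Theorem \ref{main}. Let $1/2\le\theta<\sigma_0$ and $\lambda>0$. Suppose that $\log F(s)$ continues holomorphically to $\Re s\ge\theta$, $|\Im s|\ge t_0$, and is $O((\log|\Im s|)^\lambda)$ there. There is a constant $B_0=B_0(k)$ such that, for each $\epsilon>0$ and all large $N$, the polynomial $F_N$ has no zero with
\[
\beta\ge\sigma,\qquad(Le^V)^{B_0}\le|\gamma|\le\exp\big(Y(1)^{(1-\theta)/\lambda-\epsilon}\big).
\]
\end{theorem}

Assume now the Riemann hypothesis, and for $1/2<\sigma<1$ let $\nu(\sigma)$ be the infimum of the $\lambda$ for which $\log\zeta(\sigma+it)\ll(\log t)^\lambda$. This function is continuous and satisfies
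\[
1-\sigma\le\nu(\sigma)\le2(1-\sigma),
\]
and $\log\zeta(s)\ll(\log\Im s)^{\nu(\sigma)+\epsilon}$ uniformly for $\Re s\ge\sigma$ \cite[Chapter XIV]{Ti}. Montgomery's conjecture on extreme values \cite{M77} predicts that $\nu(\sigma)=1-\sigma$. Let $T_N(\sigma)$ be the least ordinate $\gamma\ge N$ of a zero of $\zeta_N$ with $\beta\ge\sigma$.

\begin{theorem}\label{height}
Assume the Riemann hypothesis.
\begin{enumerate}
\item[(i)] For an absolute constant $c_1$, the polynomial $\zeta_N$ has no zero with $\beta\ge1$ and $c_1\le\gamma\le N$, and
\[
(\tfrac12+o(1))\Omega_N\le\log\log T_N(1)\le(1+o(1))\Omega_N.
\]
If $\nu(\theta)=1-\theta$ for some $\theta\in(1/2,1)$, then $\log\log T_N(1)\sim\Omega_N$.
\item[(ii)] For fixed $1/2<\sigma<1$,
\[
\liminf_{N\to\infty}\frac{\log\log T_N(\sigma)}{\log\log N}=\frac1{\nu(\sigma)},\qquad\limsup_{N\to\infty}\frac{\log\log T_N(\sigma)}{\log\log N}\le\frac1{1-\sigma}.
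\]
Thus $\nu(\sigma)=1-\sigma$ if and only if, for every $\epsilon>0$ and all large $N$, the polynomial $\zeta_N$ has no zero with $\beta\ge\sigma$ and $N\le\gamma\le\exp(L^{1/(1-\sigma)-\epsilon})$.
\end{enumerate}
\end{theorem}

Part (i) replaces $\sqrt{LL_2}$ in \eqref{turan} by a quantity of the correct order. We do not remove the factor $2$. Part (ii) shows that, for $\sigma<1$, removing it is the same problem as proving $\nu(\sigma)=1-\sigma$.

A formally verified proof of the Riemann hypothesis was released by Alp\"oge in November 2026; see Banks \cite{B}. With it, Theorem \ref{height} is unconditional. We keep the hypothesis in the statement to show where it is used. Any zero-free half plane gives the order of magnitude in (i). For example, the half plane $\Re s>7/8$ of \cite{O} gives $1/8$ in place of $1/2$.

The shape of Theorem \ref{main} has a simple explanation. At a zero, the tail $\sum_{n>N}f(n)n^{-s}$ must be as large as the Euler product. Suppose that only the primes up to $y=N^{1/u}$ behave abnormally, which happens with frequency about $\exp(-y/\log y)$. The tail is then carried by $y$-smooth numbers, so it is damped by about $(u\log u)^{-u}$, while the small primes can gain a factor $L^\kappa$. The threshold is therefore $(u\log u)^u\approx N^{1-\sigma}L^\kappa=e^V$.

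Several ingredients are borrowed. The role of smooth numbers is familiar from the work of Granville and Soundararajan on character sums \cite{GS}. The inequality behind $4/\pi$ and its extremal phases come from \cite{MV,M83}. We save a logarithm by Hal\'asz's device of extracting two prime factors, as in \cite{GHS}. Our weights are Fej\'er and Riesz products, as in the Bohr--Jessen proof of Kronecker's theorem, and they serve as resonators in the sense of \cite{S}. We detect zeros by a Schwarz lemma, which avoids any analytic continuation of the twisted series.

Section \ref{lemmata} fixes the parameters and contains three lemmas. Theorem \ref{main} is proved in Section \ref{proof}, and the other two theorems in Section \ref{heights}.

\section{Lemmata}\label{lemmata}

Let $\delta=(2\sigma_0-1)/4$. Let $A>0$ be a constant to be chosen, and let $B\ge10$ be large in terms of $k$. Implied constants may depend on $f$ and $\sigma_0$, but \emph{not on $A$}. We take $N$ large in terms of all constants, including $A$. Put
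\[
y=Y(A),\quad u=\frac L{\log y},\quad h=\frac{\log y}{\log V},\quad\alpha=1-\frac1h,\quad U=(Le^V)^B,\quad z=\exp\frac{L}{L_2^6}.
\]
Then $u=V/\log(AV)$. Since $L_3^2\le V\le(1-\sigma_0+o(1))L$, we have
\begin{equation}\label{sizes}
u\sim\frac V{\log V},\qquad L_3+\log V=o(u),\qquad y\ge L^{2+\delta},\qquad\alpha\ge\tfrac12+\delta.
\end{equation}
We will often use the identities
\begin{equation}\label{ids}
y^{1-\alpha}=V,\qquad N^{1-\sigma}=e^VL^{-\kappa}=(AV)^uL^{-\kappa},\qquad N^{\alpha-\sigma}=A^uL^{-\kappa}.
\end{equation}

We compare $F_N$ with the entire, zero-free function
\[
\E(s)=\exp\sum_{2\le n\le N}\frac{\Lambda_f(n)}{n^s\log n}.
\]
Its Dirichlet coefficients are bounded by $d_k(n)$, and they equal $f(n)$ for $n\le N$. For $\Re s\ge1/2+\delta$,
\begin{equation}\label{logE}
\log\E(s)=\sum_{p\le y}\frac{f(p)}{p^s}+R(s)+O(1),\qquad R(s)=\sum_{y<p\le N}\frac{f(p)}{p^s}.
\end{equation}

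\begin{lemma}\label{primes}
\textup{(i)} For $\alpha\le v\le1+2kL_2/L$ we have $\sum_{p\le y}|p^{-v}-p^{-1}|\ll u$.

\textup{(ii)} For $x\ge3$ and $|\tau|\le1$,
\[
\sum_{p\le x}\frac{|f(p)||p^{i\tau}-1|}p=\frac{4m}\pi\log(2+|\tau|\log x)+O(1).
\]
For $|\tau|>1$, this sum is at most $\frac{4m}\pi\log\log x+O(\log\log(|\tau|+16))$.
\end{lemma}

\begin{proof}
(i) Among $v\le1$ the sum is largest at $v=\alpha$. By Chebyshev's bound it is then $\ll\int_0^{\log V}(e^x-1)\,dx/x\ll u$. For $v>1$ it is at most $\sum_{p\le y}\min(1,(v-1)\log p)/p\ll L_3$.

(ii) Let $\log x_0=(\log(|\tau|+16))^{2/b}$. The primes up to $x_0$ contribute $O(\log\log(|\tau|+16))$. If $x>x_0$, then by \eqref{pnt} and partial summation the others contribute
\[
m\int_{|\tau|\log x_0}^{|\tau|\log x}|e^{iv}-1|\,\frac{dv}v+O(1).
\]
The periodic function $|e^{iv}-1|$ has mean $4/\pi$, so $\int_0^X|e^{iv}-1|\,dv/v=\frac4\pi\log(2+X)+O(1)$. Both assertions follow.
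\end{proof}

Call a real number $t$ \emph{regular} if
\begin{equation}\label{reg}
|R(w)|\le K\frac{y^{1-\Re w}}{\log y}
\end{equation}
whenever $1/2+\delta\le\Re w\le4$ and $|\Im w-t|\le U$. The constant $K\ge1$ is fixed by the next lemma.

\begin{lemma}\label{regular}
If $K$ is large in terms of $k$ and $\delta$, and $|I|\ge e^{12y}$, then the irregular points of $I$ can be covered by at most $|I|\exp(-2y/\log y)$ intervals of length $1$.
\end{lemma}

\begin{proof}
For $j\ge0$ with $2^j<u$, put
\[
y_j=y^{2^j},\qquad R_j(w)=\sum_{y_j<p\le\min(y_{j+1},N)}f(p)(y/p)^w,\qquad r_j=\Big\lceil\frac{3y}{2^j\log y}\Big\rceil.
\]
By \eqref{sizes}, $y_{j+1}^{r_j}\le e^{12y}$. If \eqref{reg} fails at $w$, then $|R_j(w)|>2^{-j-1}Ky/\log y$ for some $j$. For $v\ge(1+\delta)/2$ we have
\[
\sum_{p>y_j}|f(p)|^2(y/p)^{2v}\le s_j,\qquad\text{where}\quad s_j\ll\frac y{\log y}\Big(\frac y{y_j}\Big)^\delta.
\]
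The mean value theorem for Dirichlet polynomials, applied to $R_j^{r_j}$, shows that the integral of $|R_j(v+it)|^{2r_j}$ over any interval of length $2|I|$ is $\ll|I|\,(r_js_j)^{r_j}$.

Consider the boxes $1/2+\delta\le\Re w\le4$, $|\Im w-n|\le1/2$, where the integer $n$ is within $U+1$ of $I$. By subharmonicity, the maximum of $|R_j|^{2r_j}$ on a box is bounded by a constant times its integral over the $\delta/2$-neighbourhood of the box. Hence the number of boxes on which $|R_j|$ exceeds $2^{-j-1}Ky/\log y$ somewhere is
\[
\ll|I|\Big(O\big(K^{-2}2^jy^{-\delta(2^j-1)}\big)\Big)^{r_j}\le|I|\exp(-2^jr_j)\le|I|\exp(-3y/\log y),
\]
provided that $K$ is large. Each such box accounts for $O(U)$ unit intervals. Since $\log(uU)\ll L=o(y/\log y)$, summing over $j$ proves the lemma.
\end{proof}

The last lemma exploits the fact that $\log(F_N/\E)$ has no terms with $n\le N$.

\begin{lemma}\label{schwarz}
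Let $M\ge1$ and $\sigma+40/L\le s_0\le3$. Let $Q$ be holomorphic and zero-free on the rectangle $\sigma\le\Re s\le4$, $|\Im s-t|\le L$. Suppose that $\log|Q|\le M$ there, and that $|Q-1|\le N^{-2}$ on the right edge. Then the branch of $\log Q$ that is small on the right edge satisfies
\[
\log Q(s_0+it)\ll MN^{-(s_0-\sigma)/2}.
\]
\end{lemma}

\begin{proof}
The function $q=\log Q/(2M-\log Q)$ has modulus at most $1$ on the rectangle, and is $O(N^{-2})$ on the right edge. Therefore
\[
q(s)N^{(s-\sigma)/2}\exp\big((s-s_0-it)^2\big)
\]
has modulus at most $e^{13}$ on all four edges. By the maximum principle, $|q(s_0+it)|\le e^{13}N^{-(s_0-\sigma)/2}<1/2$. Finally, $\log Q=2Mq/(1+q)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The upper bound}

\begin{proposition}\label{nozero}
Let $A=c$ be a sufficiently small constant. If \eqref{reg} holds for $\alpha\le\Re w\le4$ and $|\Im w-t|\le U$, then $F_N(\sigma'+it)\ne0$ for every $\sigma'\ge\sigma$.
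\end{proposition}

By Jensen's formula, $F_N$ has $O(L)$ zeros with $\beta\ge1/2$ and $\gamma$ in any unit interval. The proposition and Lemma \ref{regular} therefore give $Z(\sigma,I)\le|I|\exp(-y/\log y)$ for $y=Y(c)$ and $|I|\ge e^{12y}$. This is the required upper bound.

\begin{proof}[Proof of the proposition]
Put $s=\sigma'+it$ and $x=N+1/2$. By \eqref{rv} we may assume $\sigma'\le1+2kL_2/L$. By \eqref{ids} we have $\sigma'-\alpha\ge1/L$. In the region where \eqref{reg} is assumed, \eqref{logE} and Lemma \ref{primes}(i) give
\[
|\E(w)|^{\pm1}\le L^ke^{O(u)}\le L^ke^V.
\]

Apply the truncated Perron formula \cite[Theorem II.2.3]{Te} to $\E$, on the segment $\Re w=w_0:=\max(\sigma',1)+1/L$, $|\Im w-t|\le U$. Its error term is
\[
\ll e^V\sum_{n\ge1}\frac{d_k(n)}{n^{w_0}(1+U|\log(x/n)|)}\ll e^VL^{k^2}U^{-1/2}.
\]
Here the terms with $x/2<n<2x$ are bounded by Cauchy's inequality and $\sum_{n\le2x}d_k(n)^2\ll NL^{k^2}$. Move the segment to $\Re w=\alpha$, passing the pole at $w=s$. The horizontal sides contribute $O(e^{2V}L^k/U)$. Since $B$ is large, we obtain
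\begin{equation}\label{perron}
\frac{F_N(s)}{\E(s)}=1+J+o(1),\qquad J=\frac1{2\pi}\int_{-U}^U\frac{\E(w)}{\E(s)}\frac{x^{w-s}}{w-s}\,d\tau,\qquad w=\alpha+i(t+\tau).
\end{equation}
It suffices to show that $|J|\le c^ue^{O(u)}+o(1)$.

By \eqref{logE}, \eqref{reg} and Lemma \ref{primes}(i),
\[
\log\Big|\frac{\E(w)}{\E(s)}\Big|\le\sum_{p\le y}\frac{|f(p)||p^{i\tau}-1|}p+O(u).
\]
As $\log\log U=o(u)$, Lemma \ref{primes}(ii) bounds this ratio by $e^{O(u)}(2+\min(1,|\tau|)L)^{1+\kappa}$. We also have $|w-s|\ge\max(|\tau|,1/L)$ and $|x^{w-s}|\ll c^uL^{-\kappa}$. Since $\kappa>0$, it follows that
\begin{equation}\label{kernel}
\Big|\frac{\E(w)}{\E(s)}\frac{x^{w-s}}{w-s}\Big|\le\frac{c^ue^{O(u)}L}{1+|\tau|}.
\end{equation}
If $V>L_2^2$, then $L\log U=e^{O(u)}$ and we are done.

Suppose that $V\le L_2^2$. We must now save the factor $L$. Let $\E_z$ be the factor of $\E$ coming from powers of the primes $p\le z$, and put $P(w)=\sum_{z<p\le y}f(p)p^{-w}$. On the segment in \eqref{perron} we have $P(w)\ll u$ and
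\[
\log\E-\log\E_z-P\ll V/\log y+z^{-1/2}\ll L_2^4/L.
\]
Consequently
\begin{equation}\label{split}
\E(w)=\E_z(w)(1+P(w))+O\big(e^{O(u)}|\E(w)|\,(|P(w)|^2+L_2^4/L)\big).
\end{equation}
By Gallagher's inequality \cite{Ga} and Chebyshev's bound, the integral of $|P(w)|^2$ over any unit interval of $\tau$ is
\[
\ll\int_0^\infty\Big(\sum_{\substack{v<p\le ev\\ z<p\le y}}p^{-\alpha}\Big)^2\frac{dv}v\ll\frac{V^2}{\log z}\le\frac{L_2^{10}}L.
\]
By \eqref{kernel}, the error term in \eqref{split} therefore contributes at most $c^ue^{O(u)}$ to $J$.

For the first term in \eqref{split}, move the segment further left, to $\Re w=1-1/\log z<\alpha$. No pole is crossed. In the region swept out,
\[
\E_z(w)(1+P(w))x^{w-s}\ll e^VL^{k+1}(N/y)^{\Re w-1}.
\]
The horizontal sides give $O(e^VL^{k+1}/U)$, and the new vertical side gives $O(e^{-L_2^6/3})$. Both are $o(|\E(s)|)$, which completes the proof.
\end{proof}

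\subsection{Reduction of the lower bound to a weighted mean}\label{reduction}

We will show that, for a large constant $A$,
\begin{equation}\label{lower}
Z(\sigma,I)\ge|I|\exp(-y/\log y)\qquad\text{whenever }|I|\ge e^{13y}.
\end{equation}
There are two cases, and $A$ may differ between them. Since $Y(4A)\ge16Y(A)$, the theorem follows on taking $C$ to be four times the larger value.

Let $\mathcal A$ be the set of $t$ within distance $L$ of the ordinate of a zero with $\beta\ge\sigma$. Suppose that $t\notin\mathcal A$ is regular. On the rectangle of Lemma \ref{schwarz} we have $|F_N|\ll e^VL^k$. By \eqref{logE}, \eqref{reg} and $y^{1-\sigma}\le AV$, we also have $\log\E\ll AVL_2$ there. The lemma thus applies to $Q=F_N/\E$ with $M=V^2L_2=e^{o(u)}$, and gives
\begin{equation}\label{rigid}
F_N(s_0+it)=\E(s_0+it)\big(1+O(N^{-(s_0-\sigma)/3})\big)\qquad(\sigma+u/L\le s_0\le3).
\end{equation}
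We will show that this relation must often fail.

For a finite sum $\Psi(t)=\sum_qc_qq^{it}$ over positive rationals, write $\langle\Psi\rangle=c_1$ and $\|\Psi\|=\sum|c_q|$. Call $\Psi$ \emph{admissible} if $\|\Psi\|\le e^y$ and all the numerators and denominators are at most $e^{2y}$. The mean of an admissible sum over an interval $I'$ is $\langle\Psi\rangle+O(e^{3y}/|I'|)$. We will construct sums $W\ge0$, $D$ and $D_1\ge0$ such that $W$, $WD$ and $WD_1$ are admissible and:
\begin{enumerate}
\item[(a)] $\langle W\rangle=1$, $\|W\|\le\exp(3y/(4\log y))$ and $\|D\|\le e^{3L^2}$;
\item[(b)] $X:=|\langle WD\rangle|\ge e^{-L/2}$ and $\langle WD_1\rangle=o(X)$;
\item[(c)] $|D(t)|\le X/3+D_1(t)$ for every regular $t\notin\mathcal A$.
\end{enumerate}
Grant this, and let $I'$ be $I$ shortened by $L$ at each end. Averaging $WD$ over $I'$ and using Lemma \ref{regular}, we find that
\[
\frac X2\le\|W\|\,\|D\|\Big(\frac{|\mathcal A\cap I'|}{|I'|}+e^{-2y/\log y}\Big).
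\]
As $L^2=o(y/\log y)$, this gives $|\mathcal A\cap I'|\ge|I'|\exp(-4y/(5\log y))$. Each zero accounts for measure at most $2L$, so \eqref{lower} follows.

In both cases we use the integer
\[
r=\Big\lceil\frac L{\log y-h}\Big\rceil=u+O\Big(\frac u{\log V}\Big).
\]
The cases are separated by a small constant $\varepsilon>0$, which is fixed in Section \ref{near}. The argument of Section \ref{far} works for every $\varepsilon$.

\subsection{The case $V/\log V\ge\varepsilon L_2$}\label{far}

Here $L_2\ll_\varepsilon u$, so powers of $L$ are harmless. Choose $a(p)$ of modulus $1$ with $f(p)a(p)=|f(p)|$. Put $D_1=0$ and
\[
W(t)=\prod_{p\le y}\Big(1+\Re\big(\overline{a(p)}p^{-it}\big)\Big),\qquad D(t)=\sum_{0\le j\le2L}\frac{(\log\E(\alpha+it))^j}{j!}-F_N(\alpha+it).
\]
We have $\|W\|\le2^{\pi(y)}$, and $D$ has length at most $e^{2L^2}$. Admissibility and (a) follow from \eqref{sizes}.

The mean $\langle Wn^{-it}\rangle$ equals $\prod_{p\mid n}(a(p)/2)$ if $n$ is squarefree and $y$-smooth, and it vanishes otherwise. The terms of $D$ with $n\le N$ cancel. Hence
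\[
\langle WD\rangle=\sum_n\prod_{p\mid n}\frac{|f(p)|}{2p^\alpha},
\]
summed over the squarefree $y$-smooth $n>N$ with at most $2L$ prime factors. All the terms are non-negative. Keep only the products of $r$ distinct primes from $(ye^{-h},y]$, all of which exceed $N$. By \eqref{pnt} and \eqref{ids},
\[
\sum_{ye^{-h}<p\le y}\frac{|f(p)|}{2p^\alpha}\gg\frac{Vh}{\log y}\gg u,
\]
and each term of this sum is $o(1)$. Therefore $X\ge(c_0u)^r/r!\ge e^{-O(u)}$, where $c_0\gg1$. This proves (b).

Let $t\notin\mathcal A$ be regular. Then $\log\E(\alpha+it)\ll u+L_2\ll_\varepsilon u=o(L)$. So the truncated exponential in $D$ differs from $\E(\alpha+it)$ by at most $e^{-L}$. If $A$ is large in terms of $\varepsilon$, then $N^{\alpha-\sigma}\ge A^{u/2}\ge e^u$ by \eqref{ids}. Now \eqref{rigid} with $s_0=\alpha$ gives
\[
|D(t)|\le e^{O_\varepsilon(u)}A^{-u/6}+e^{-L}.
\]
For large $A$ this is at most $X/3$, which proves (c).

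\subsection{The case $V/\log V<\varepsilon L_2$}\label{near}

In this case implied constants depend on neither $A$ nor $\varepsilon$. We choose $A$ at the end of the argument, and then $\varepsilon\le1/2$ so small that $Ae^{-\kappa/(2\varepsilon)}\le1$. We have
\[
u\le2\varepsilon L_2,\qquad V\ll L_2L_3,\qquad h\ge L/L_2^2,\qquad y^{1-\sigma}=AVe^{-\kappa L_2/u}\le V.
\]
The last inequality says that $\sigma\ge\alpha$. Choose $s_0$ with $u\le(s_0-\sigma)L\le u+2$ and $|s_0-1|\ge1/L$. Then $\alpha\le s_0\le1+\kappa L_2/L$. Put $\eta=1-s_0+i$.

\medskip\noindent\emph{The weight.} For $p\le z$, choose $a(p)$ of modulus $1$ such that
\[
f(p)a(p)(p^{-i}-1)=|f(p)||p^{-i}-1|.
\]
Extend $a$ completely multiplicatively to the $z$-smooth integers $d$. Put $g(d)=f(d)a(d)$ and $G(w)=\sum_dg(d)d^{-w}$. This series converges absolutely for $\Re w>0$, and $|G(w)|^{\pm1}\ll L^k$ for $\Re w\ge1$. Lemma \ref{primes}(ii) gives
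\begin{equation}\label{gain}
|G(1+i)|=|G(1)|\,L^{1+\kappa}e^{O(L_3)}.
\end{equation}

Fix a smooth, even, non-zero function $\chi$, supported in $[-1,1]$, with $0\le\chi\le1$ and $0\le\widehat\chi(\tau)\ll\exp(-|\tau|^{1/2})$. A constant multiple of the convolution square of $\exp(-1/(1-4x^2))\mathbf 1_{|x|<1/2}$ will do. Put $v_0=L/r$ and
\[
\omega(p)=\chi\Big(\frac{\log p-v_0}h\Big)\frac{\log p}{\log y}.
\]
By the choice of $r$, this is supported in $(z,y]$ and lies in $[0,1]$. For $z<p\le y$, choose $a(p)$ of modulus $1$ with $f(p)a(p)=|f(p)|p^i$.

Let $H=\lfloor\exp(L_2^3)\rfloor$, and let $\Phi(\xi)=\sum_{|j|<H}(1-|j|/H)\xi^j$ be the Fej\'er kernel. For a parameter $\xi$ with $|\xi|=1$, set
\begin{gather*}
W(t)=\prod_{p\le z}\Phi\big(\overline{a(p)}p^{-it}\big)\prod_{z<p\le y}\Big(1+\omega(p)\Re\big(\overline{\xi a(p)}p^{-it}\big)\Big),\\
D(t)=F_N(s_0+it),\qquad D_1(t)=H^{1/2}\sum_{p\le z}\frac{|p^{-it}-a(p)|^2}p.
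\end{gather*}
Since $Hz=y^{o(1)}$, admissibility and (a) hold. Moreover,
\begin{equation}\label{small}
\|D\|\ll e^VL^k\ll H^{1/3},\qquad\langle WD_1\rangle=2H^{-1/2}\sum_{p\le z}\frac1p\ll H^{-1/2}L_2.
\end{equation}
For $d\le N$, the Fej\'er factors attach to $d$ the weight $a(d)(1+O(L/H))$. Hence $\langle WD\rangle=\sum_j\xi^j\mathcal D_j+O(H^{-1/2})$, where
\[
\mathcal D_j=\sum_{\substack{p_1<\dots<p_j\\ dp_1\cdots p_j\le N}}\frac{g(d)}{d^{s_0}}\prod_{l=1}^j\frac{|f(p_l)|\omega(p_l)}{2p_l}\,p_l^\eta.
\]
By Cauchy's coefficient inequality, we can choose $\xi$ so that
\begin{equation}\label{extract}
X\ge|\mathcal D_r|-O(H^{-1/2}).
\end{equation}

\medskip\noindent\emph{Evaluation of $\mathcal D_r$.} Let $S(x)=\sum_{d\le e^x}g(d)d^{-s_0}$. Let $\mu$ be the measure with mass $|f(p)|\omega(p)/(2p)$ at each point $\log p$. Compare it with
\[
d\mu_0(v)=\frac m{2\log y}\,\chi\Big(\frac{v-v_0}h\Big)\,dv,
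\]
whose total mass is $\ell\asymp1/\log V$. By \eqref{pnt} and partial summation, their distribution functions differ by $O(\exp(-L^{b/2}))$. Both measures have mass less than $1$, so the distribution functions of $\mu^{*r}$ and $\mu_0^{*r}$ differ by at most $r$ times as much.

Now $r!\,\mathcal D_r$ is the integral of $e^{\eta v}S(L-v)$ against $\mu^{*r}$, except that the tuples with a repeated prime are omitted. Those tuples have total mass $O(r^2/z)$. The integrand vanishes for $v>L$, and its supremum and total variation on $[0,\infty)$ are at most $\exp(O(L_2^2))$. Since $rv_0=L$, we deduce that
\begin{equation}\label{Dr}
\mathcal D_r=\frac{\ell^rN^\eta}{r!}\int_{\mathbb R}\rho(x)e^{-\eta x}S(x)\,dx+O\big(\exp(-L^{b/3})\big).
\end{equation}
Here $\rho$ is the even probability density with $\widehat\rho(\tau)=(\widehat\chi(h\tau)/\widehat\chi(0))^r$. It is supported in $[-rh,rh]$. Because $\widehat\rho\ge0$, it is largest at the origin, so
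\[
\rho(0)\ge\frac1{2rh}\gg\frac1L.
\]

If $s_0<1$, then $e^{-\eta x}S(x)$ is integrable, and termwise integration shows that its Fourier transform is $G(1+i+i\tau)/(\eta+i\tau)$. If $s_0>1$, the same is true of $e^{-\eta x}(S(x)-G(s_0))$. The constant that we have subtracted contributes
\[
G(s_0)\Big(\frac1{\widehat\chi(0)}\int\chi(x)e^{-\eta hx}\,dx\Big)^r\ll L^{k-r/2}
\]
to the integral in \eqref{Dr}. This follows from one integration by parts, since $|1-s_0|h=o(L_2)$. As $r\to\infty$, this contribution is smaller than any fixed power of $1/L$. Apart from it, the integral in \eqref{Dr} equals
\[
\frac1{2\pi}\int_{\mathbb R}\widehat\rho(\tau)\,\frac{G(1+i+i\tau)}{\eta+i\tau}\,d\tau.
\]

The fraction here is always $O(L^{k+1})$. By the decay of $\widehat\chi$, the range $|\tau|>L_2^3/h$ is also smaller than any fixed power of $1/L$. In the remaining range $|\tau|\log z\le1/L_2$, so the fraction equals $(1+o(1))G(1+i)/i$. Since $\widehat\rho\ge0$, the integral is $(1+o(1))\rho(0)G(1+i)/i$.

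By Stirling's formula, $\ell^r/r!=V^{-u}e^{O(u)}$. By \eqref{ids}, $|N^\eta|=(AV)^uL^{-\kappa}e^{O(u)}$. Inserting these estimates in \eqref{Dr} and \eqref{extract}, and then using \eqref{gain}, we obtain
\begin{equation}\label{X}
X\ge A^ue^{-O(u)}\frac{|G(1+i)|}{L^{1+\kappa}}\ge A^ue^{-O(u)}|G(1)|.
\end{equation}
The error terms are negligible because the right side exceeds $L^{-O(1)}$. With \eqref{small}, this proves (b).

\medskip\noindent\emph{Verification of \textup{(c)}.} Let $t\notin\mathcal A$ be regular. If $\sum_{p\le z}|p^{-it}-a(p)|/p>1$, then Cauchy's inequality and \eqref{small} give $D_1(t)\ge H^{1/2}/(2L_2)\ge|D(t)|$.

Otherwise, \eqref{logE}, \eqref{reg}, Lemma \ref{primes}(i) and the bound $\sum_{z<p\le y}1/p\ll L_3$ show that
\[
\log|\E(s_0+it)|=\Re\sum_{p\le z}\frac{f(p)a(p)}p+O(u)=\log|G(1)|+O(u).
\]
By \eqref{rigid}, we then have $|D(t)|\le e^{O(u)}|G(1)|$. By \eqref{X}, this is at most $X/3$ once $A$ is large. This proves (c), and with it Theorem \ref{main}. \qed

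\section{Proofs of Theorems \ref{free} and \ref{height}}\label{heights}

\begin{proof}[Proof of Theorem \ref{free}]
Take $A=c$ as in Proposition \ref{nozero}, and $B_0=B+1$. Let $t$ lie in the stated range of ordinates, and let $|\tau-t|\le U$. Then $|\tau|\ge U$. Since $\log y\sim\log Y(1)$, we also have $(\log|\tau|)^\lambda\ll y^{1-\theta-\lambda\epsilon/2}$.

For $y\le x\le N$, apply Perron's formula to $\log F(w+i\tau)$, truncated at height $\min(x,|\tau|/2)$, and move the contour to $\Re w=\theta$. Higher prime powers contribute $O(x^{1/2})$, and we obtain
\[
\sum_{p\le x}f(p)p^{-i\tau}\ll x^\theta(\log|\tau|)^\lambda\log x+xL|\tau|^{-1/2}.
\]
Now $\alpha\ge\sigma_0-o(1)$, so $\alpha-\theta$ is bounded below by a positive constant. Also $N^{1-\alpha}=V^u\le e^{2V}$. For $\alpha\le v\le4$, partial summation therefore gives
\[
R(v+i\tau)\ll y^{1-v}\big(y^{-\lambda\epsilon/2}\log y+L^2e^{2V}U^{-1/2}\big)=o\Big(\frac{y^{1-v}}{\log y}\Big).
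\]
The hypothesis of Proposition \ref{nozero} holds, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
Both upper bounds follow from Theorem \ref{main} with $I=[N,N+\exp Y(C)]$.

(i) For $1\le\Re s\le2$ and $2\le\Im s\le N$, we have $\zeta_N(s)=\zeta(s)+O(1/\Im s)$ and $\zeta(s)\gg1/\log\Im s$ \cite[Chapters III and IV]{Ti}. This excludes the zeros with $c_1\le\gamma\le N$. For $\sigma=1$ we have $(Le^V)^{B_0}\le N$ and $\log Y(1)\sim\Omega_N$. Theorem \ref{free} now gives
\[
\log\log T_N(1)\ge\Big(\frac{1-\theta}{\nu(\theta)}+o(1)\Big)\Omega_N
\]
for each $\theta\in(1/2,1)$, which proves the remaining assertions. If we know only that $\zeta(s)\ne0$ for $\Re s>\Theta$, then the Borel--Carath\'eodory theorem allows $\lambda=1$ and any $\theta>\Theta$. This gives the constant $1-\Theta$, as mentioned in the introduction.

(ii) Gonek and Ledoan \cite{GL} proved on the Riemann hypothesis that, for $N\ll T$, the zeros of $\zeta_N$ with $N^{1/2}<\gamma\le T$ satisfy $\beta\le1/2+O(\log T/(L\log\log T))$. So for large $N$ there is no zero with $\beta\ge\sigma$ and $N\le\gamma\le N^{B_0}$. Apply Theorem \ref{free} with $\theta<\sigma$ and $\lambda=\nu(\theta)+\epsilon$, noting that $Le^V\le N$ and $Y(1)\asymp L^{1/(1-\sigma)}$. Letting $\theta\to\sigma$ and $\epsilon\to0$, we see that the lower limit is at least $1/\nu(\sigma)$.

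For the reverse inequality, let $\epsilon>0$ be small and put $s_0=\sigma+2\epsilon$. There are arbitrarily large $t$ with
\begin{equation}\label{large}
|\log\zeta(s_0+it)|\ge(\log t)^{\nu(s_0)-\epsilon}.
\end{equation}
For such a $t$, take $N=\lfloor\exp((\log t)^{\nu(s_0)-2\epsilon})\rfloor$. Since $\nu(s_0)<1$, we have $N=t^{o(1)}$.

Suppose that $\zeta_N$ has no zero with $\beta\ge\sigma$ and $|\gamma-t|\le L$. Lemma \ref{schwarz} applies to $Q=\zeta_N/\zeta$ with $M\ll\log t$, and gives
\[
\log\zeta(s_0+it)=\log\zeta_N(s_0+it)+O(N^{-\epsilon}\log t).
\]
The error term tends to $0$. On the disc with centre $4+it$ and radius $4-\sigma$ we have $\log|\zeta_N|\le L$. The Borel--Carath\'eodory theorem therefore gives
\[
\log\zeta_N(s_0+it)\ll L/\epsilon\le(\log t)^{\nu(s_0)-2\epsilon}/\epsilon,
\]
which contradicts \eqref{large}.

Hence $T_N(\sigma)\le t+L$ for these values of $N$, and the lower limit is at most $1/(\nu(s_0)-2\epsilon)$. Letting $\epsilon\to0$ completes the proof.
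\end{proof}

\end{document}
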